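# On the finite type invariants that are controlled by Floer homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Floer homology determines the Casson invariant of a homology sphere and the Conway polynomial of a knot. We prove that it controls no other real finite type invariant.

If a finite type invariant of homology spheres is determined, or merely bounded, by the absolutely graded Heegaard Floer complex and the instanton homology, then it is a polynomial in the Casson invariant. If a Vassiliev invariant is determined or bounded by the full knot Floer complex, then it is a polynomial in the Conway coefficients. In every degree, we construct boundaries of contractible manifolds, and slice knots, with constant Floer data on which all the other primitive invariants are algebraically independent.

The proof applies Lescop's graphic surgery formula to genus one knots whose 0-surgery contains a non-separating sphere.

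## 1. Introduction

This article compares two families of invariants of homology 3-spheres and of knots: the real finite type invariants and the Floer homologies.

The two families meet at two well-known places. The Casson invariant $\lambda$ can be read from instanton homology [Ta] and from graded Heegaard Floer homology [OS2]. The Conway polynomial, whose coefficients are Vassiliev invariants, can be read from knot Floer homology [OS3, Ra]. Finding relationships between finite type invariants and Heegaard Floer homology is one of the open problems listed by Lescop in [L2].

We shall settle the form of this problem in which Floer homology is used as an invariant: *which finite type invariants does it determine, or at least bound?* Theorem 3.1 says that the answer is the polynomials in the known ones. Theorem 3.2 says that the remaining invariants satisfy no algebraic relation on suitable families with constant Floer data.

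Particular families with constant Floer homology were known. Hedden and Watson [HW] showed that twisting the band of a band sum of two unknots preserves knot Floer homology, while Khovanov homology changes. Wang [Wa] extended this to band sums of split links. Akbulut and Karakurt [AK] found Mazur manifolds whose boundaries have the same Heegaard Floer homology. The role of non-separating spheres in such phenomena is studied in [Ni, HL], and our Floer-theoretic argument is a variation on these works. Such examples rule out individual invariants, like the degree 3 Vassiliev invariant. We know of no earlier result that covers all degrees.

Our main tool comes from [L1]. There, Lescop rewrites a Dehn surgery on the boundary of a Seifert surface as half of a double Lagrangian-preserving surgery. She deduces that finite type invariants are polynomial in the twisting parameter, and that their first variation is the contraction of an H-shaped graph labelled by curves of the surface. We shall use this formula to *produce* prescribed Jacobi diagrams from twists that Floer homology cannot see. The new ingredients are the construction of these twists, and the proof that they produce every diagram except the theta graph and the wheels. The latter rests on an identity in the free Lie algebra.

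Section 2 fixes the notation. Sections 3 to 5 contain the statements, and Sections 6 to 9 contain the proofs. Section 10 lists some questions that remain open.

## 2. The universal invariants and their classical parts

We treat two cases in parallel. In the *closed case*, an *object* is an oriented integral homology sphere. In the *knot case*, it is an oriented knot in $S^3$.

### 2.1 Jacobi diagrams

A *diagram* is a vertex-oriented unitrivalent graph. Its trivalent vertices are its *nodes*, its univalent vertices are its *hairs*, and its degree is half its number of vertices. Diagrams have no hair in the closed case. We work over $\mathbb R$, modulo the relations AS and IHX.

A *bubble* consists of two nodes joined by two edges, with two outgoing legs. The following consequences of AS and IHX are standard, see [BN, Vo].

* **(D1)** A subdiagram with exactly two outgoing legs can be slid across an adjacent node. In particular, a bubble can be moved to any edge of a connected diagram.
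* **(D2)** A triangle equals $\pm\frac12$ times a node with a bubble on one of its edges.
* **(D3)** A connected diagram vanishes if it has a looped edge, or a node with two hairs, or exactly one hair.

Trees will be written in Lie notation. A bracket stands for a node, and $\langle\cdot,\cdot\rangle$ joins two roots. For example, $\langle[u,v],\ell\rangle$ is the tripod with legs $u,v,\ell$.

### 2.2 The invariants

In the closed case, $Z$ is the Kontsevich–Kuperberg–Thurston invariant [KT]. In the knot case, $Z$ is the Kontsevich integral of the 0-framed knot, normalized to be $1$ on the unknot and written in terms of diagrams with hairs [BN].

The logarithm $z$ of $Z$, with respect to the connected sum product, is a series of connected diagrams. It is additive under connected sum. Every real finite type invariant is a polynomial in the coordinates of the truncation $z_{\le n}$, for some $n$.

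Call a connected diagram *classical* if it is the theta graph (closed case), or if its first Betti number is $1$ (knot case). Thus a non-classical diagram has at least four nodes in the closed case, and first Betti number at least $2$ in the knot case. Split
$$z=z^{cl}+z'$$
accordingly. Let $E_n$ be the finite-dimensional space spanned by the non-classical connected diagrams of degree at most $n$. It is graded by the number of nodes.

In the closed case, $z^{cl}$ is a nonzero multiple of $\lambda$. In the knot case, it is the series of wheels that encodes the logarithm of the Alexander polynomial [BG, Kr], and the polynomials in its coordinates are the polynomials in the Conway coefficients. The Casson invariant takes all integer values, and every element of $1+w^2\mathbb Z[w^2]$ is a Conway polynomial. Hence the values of $z^{cl}_{\le n}$ are Zariski dense in both cases.

## 3. Finite type invariants and Floer homology

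Heegaard Floer complexes are taken over $\mathbb F=\mathbb Z/2\mathbb Z$.

Two homology spheres are *Floer equivalent* if their complexes $CF^-$ are homotopy equivalent as absolutely graded $\mathbb F[U]$-complexes, and if their instanton homologies are isomorphic as $\mathbb Z/8\mathbb Z$-graded groups. Two knots are *Floer equivalent* if their complexes $CFK^\infty$ are homotopy equivalent as graded, doubly filtered complexes.

**Theorem 3.1.** *Let $\nu$ be a real finite type invariant of homology spheres (resp. of knots in $S^3$). The following assertions are equivalent.*

1. *$\nu$ is constant on every Floer equivalence class.*
2. *$\nu$ is bounded on every Floer equivalence class.*
3. *$\nu$ is a polynomial in the Casson invariant (resp. in the coefficients of the Conway polynomial).*

This will follow from the next theorem.

**Theorem 3.2.** *Let $n\in\mathbb N$ and $N=\dim E_n$. There are objects $X_{\mathbf t}$, for $\mathbf t\in\mathbb N^N$, and infinite subsets $T_1,\dots,T_N$ of $\mathbb N$, with the following properties.*

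* *The $X_{\mathbf t}$ bound smooth contractible 4-manifolds in the closed case. They are smoothly slice in the knot case.*
* *$z^{cl}_{\le n}(X_{\mathbf t})$ does not depend on $\mathbf t$.*
* *The map $\mathbf t\mapsto z'_{\le n}(X_{\mathbf t})$ extends to a polynomial bijection from $\mathbb R^N$ to $E_n$.*
* *For every object $X$, the connected sums $X\,\sharp\,X_{\mathbf t}$, for $\mathbf t\in T_1\times\dots\times T_N$, are all Floer equivalent.*

Because of the first property, Theorem 3.1 remains true if Floer equivalent objects are also required to be homology cobordant (resp. concordant).

## 4. Twisting along mute knots

We write $M(c;r)$ for the result of $r$-surgery on a knot $c$ of $M$.

**Definition 4.1.** A knot $c$ in a homology sphere $M$ is *mute* if it bounds a genus one surface and if $M(c;0)$ contains a non-separating sphere. We then set $M_t=M(c;1/t)$.

An unknot $c$ in the complement of a knot $K\subset S^3$ is *mute for $K$* if it bounds a genus one surface disjoint from $K$, and if $S^3(c;0)$ contains a non-separating sphere disjoint from $K$. We then let $K_t$ be the image of $K$ in $S^3(c;1/t)=S^3$.

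In both cases, we obtain a *mute family* $(X_t)_{t\in\mathbb N}$ of objects.

**Proposition 4.2.** *A mute family meets only finitely many Floer equivalence classes. In the closed case, all its members have the same instanton homology.*

## 5. A graphic formula for mute families

### 5.1 The splitting formula

We use surgeries on $Y$-graphs [Ha, GGP]. They are Lagrangian-preserving surgeries (LP-surgeries) in the sense of [L1]. An LP-surgery has an associated combination of tripods whose legs are labelled by curves. For a $Y$-graph, this is a single tripod labelled by the three leaves.

Let $K$ be a knot in a homology sphere $M$, or be empty in the closed case. Let $\Gamma$ be a graph whose legs are labelled by disjoint curves of $M\setminus K$. Its *contraction* $\langle\langle\Gamma\rangle\rangle$ is the sum over all ways of gluing some of its legs in pairs and turning the other legs into hairs. A glued pair is weighted by the linking number of its labels. A hair is weighted by the linking number of its label with $K$.

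In the knot case, extend $Z$ to pairs $(M,K)$ by the Kontsevich–LMO invariant. Signs $\pm$ in the next two statements depend only on the numbers of nodes and hairs.

**Theorem 5.1** ([L1, Section 3] in the closed case, [Ma] in the knot case). *Consider $r$ disjoint LP-surgeries on handlebodies of $M\setminus K$, with tripod combinations $\tau_1,\dots,\tau_r$. Let $M_I$ result from the surgeries indexed by $I$. Then*
$$\sum_{I\subset\{1,\dots,r\}}(-1)^{\sharp I}Z(M_I,K)=\pm\langle\langle\tau_1\sqcup\dots\sqcup\tau_r\rangle\rangle+(\text{terms with more than } r \text{ nodes}).$$

The knot case is Massuyeau's splitting formula for Lagrangian cobordisms, applied to the exterior of $K$.

The next proposition is Lescop's formula for Seifert surfaces, in the presence of $K$ and of other surgeries. Let $c$ bound a genus one surface $F$, with symplectic basis $(x,y)$. Let $x^+,y^+$ be the positive push-offs of $x,y$. Assume that $K$ and the $r$ handlebodies avoid a collar of $F$.

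**Proposition 5.2.** *With this notation,*
$$\sum_I(-1)^{\sharp I}\Big(Z(M_I(c;1/t),K)-Z(M_I,K)\Big)=\pm\frac t2\,\Big\langle\!\Big\langle\,\langle[x,y],[x^+,y^+]\rangle\sqcup\tau_1\sqcup\dots\sqcup\tau_r\Big\rangle\!\Big\rangle$$
*up to terms with more than $r+2$ nodes. Furthermore, $Z_{\le n}(M(c;1/t),K)$ is a polynomial in $t\in\mathbb N$.*

### 5.2 Patterns

A *pattern of type $(a,b)$* is a connected vertex-oriented unitrivalent graph $D$, with at least one node and no looped edge, whose univalent vertices are as follows. One of them is labelled $\ell$, $a$ of them are labelled $u$, $b$ of them are labelled $v$, and the others are hairs. We require $b\in\{1,2\}$ and the following condition.

* In the closed case, $a=b$ and $D$ has no hair.
* In the knot case, $0\le a\le b$ and $D$ has at least one hair.

Let $\Phi_1$ be $\frac12$ times the tripod $\langle[u,v],\ell\rangle$ with a bubble on its $v$-edge. Let
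$$\Phi_2=\langle[u,[v,[u,v]]],\ell\rangle+\tfrac12\Psi,$$
where $\Psi$ is the disjoint union of the tripod $\langle[u,v],\ell\rangle$ and a bubble with legs $u$ and $v$. The orientation of this bubble is the one given by the computation of Section 8, and it will not matter.

Define $D\cdot\Phi_b$ as the sum over all ways of gluing the labelled legs of $D$ to distinct legs of $\Phi_b$ with the same labels. The $b-a$ remaining $u$-legs of $\Phi_b$ become hairs. The result is a combination of non-classical connected diagrams, which all have the same numbers of nodes and of hairs.

**Proposition 5.3.** *For every pattern $D$ of type $(a,b)$, there is a mute family $(X_t)$ such that*
$$z(X_t)-z(X_0)=\pm\,t\;D\cdot\Phi_b+(\text{terms with more nodes}),$$
*with a sign independent of $t$. The $X_t$ bound contractible manifolds in the closed case, and they are slice in the knot case.*

**Proposition 5.4.** *The elements $D\cdot\Phi_b$ span the space of non-classical connected diagrams.*

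## 6. Proof of the main theorems

**Proof of Theorem 3.2.** By Proposition 5.4, $E_n$ has a basis of the form $(D_i\cdot\Phi_{b_i})_{i=1,\dots,N}$. Order it by non-decreasing number of nodes. Let $(X^i_t)$ be the family given by Proposition 5.3 for $D_i$, and set
$$X_{\mathbf t}=X^1_{t_1}\,\sharp\,\cdots\,\sharp\,X^N_{t_N}.$$
The first property holds.

By additivity and by Proposition 5.2, $z_{\le n}(X_{\mathbf t})$ is polynomial in $\mathbf t$. By Proposition 5.3, the $j$-th coordinate of $z'_{\le n}(X_{\mathbf t})$ is $\pm t_j$ plus a polynomial in $t_1,\dots,t_{j-1}$. This gives the third property.

By Proposition 4.2, there is an infinite set $T_i$ such that the $X^i_t$, for $t\in T_i$, are Floer equivalent. The polynomial $z^{cl}_{\le n}(X^i_t)$ is constant on $T_i$, so it is constant. This gives the second property.

The complexes $CF^-$ and $CFK^\infty$ of a connected sum are tensor products [OS1, OS3]. Hence the Heegaard Floer complex of $X\,\sharp\,X_{\mathbf t}$ is constant on $\prod T_i$. In the closed case, each mute knot remains mute in the connected sum. Proposition 4.2, applied to one parameter at a time, then shows that the instanton homology of $X\,\sharp\,X_{\mathbf t}$ does not depend on $\mathbf t$. ⋄

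**Proof of Theorem 3.1.** We recalled in the introduction that 3 implies 1, and 1 obviously implies 2. Assume 2. Write
$$\nu=P(z^{cl}_{\le n},z'_{\le n})$$
for a polynomial $P$. Let $w_0$ be the constant value of $z^{cl}_{\le n}(X_{\mathbf t})$.

Fix an object $X$. The polynomial
$$\mathbf t\mapsto\nu(X\,\sharp\,X_{\mathbf t})=P\big(z^{cl}_{\le n}(X)+w_0,\ z'_{\le n}(X)+z'_{\le n}(X_{\mathbf t})\big)$$
is bounded on $\prod T_i$. A polynomial in one variable that is bounded on an infinite set of integers is constant. Therefore all the partial derivatives of our polynomial vanish on the Zariski dense set $\prod T_i$, and it is constant.

By the third property of Theorem 3.2, $P(z^{cl}_{\le n}(X)+w_0,\cdot)$ is constant on $E_n$. The points $z^{cl}_{\le n}(X)+w_0$ are Zariski dense, so $P$ does not depend on its second argument. ⋄

## 7. Proof of the finiteness of the Floer data

We prove Proposition 4.2.

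### 7.1 The closed case

*The dimension of $\widehat{HF}(M_t)$ is constant.* The manifold $M_{t+1}$ is obtained from $M_t$ by $(+1)$-surgery on a parallel of $c$. The $0$-surgery on this parallel is $M(c;0)$.

Let $\Lambda=\mathbb F(T)$, where $T$ represents a generator of $H^1(M(c;0))$. The surgery sequence with twisted coefficients ([OS1, Section 9], see also [AP, HL]) is a $U$-equivariant exact triangle between
$$HF^+(M_t)\otimes\Lambda,\qquad \underline{HF}^+(M(c;0);\Lambda),\qquad HF^+(M_{t+1})\otimes\Lambda .$$
The middle group vanishes, because $M(c;0)$ contains a non-separating sphere [Ni]. Hence the two other groups are isomorphic as ungraded $\Lambda[U]$-modules. The dimension of $\widehat{HF}$ is the sum of the dimensions of the kernel and the cokernel of $U$ on $HF^+$. So it does not depend on $t$.

*The gradings of $\widehat{HF}(M_t)$ are bounded.* Here we use that $c$ has genus at most one. For $t\ge1$, the rational surgery formula [OS5] then identifies $\widehat{HF}(M_t)$ with the homology of the cone of a map
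$$\widehat A_0^{\;\oplus t}\longrightarrow\widehat{CF}(M)^{\oplus(t-1)},$$
where $\widehat A_0$ is a complex associated with $c$. The two component maps $\widehat A_0\to\widehat{CF}(M)$ have the same degree. So all the copies of $\widehat A_0$ carry the same absolute grading, which does not depend on $t$, and so do the copies of $\widehat{CF}(M)$. The gradings of $\widehat{HF}(M_t)$ thus lie in a fixed finite set.

Consequently, the graded spaces $\widehat{HF}(M_t)$ take finitely many values. Now, a finitely generated free graded complex $C$ over $\mathbb F[U]$ is homotopy equivalent to one whose generators form a basis of $H_*(C/UC)$. Each entry of its differential is either zero or a power of $U$ that is fixed by the gradings. Hence:

> **(F)** Only finitely many graded homotopy types $C$ have a given graded homology $H_*(C/UC)$.

It follows that the complexes $CF^-(M_t)$ have finitely many homotopy types.

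*Instanton homology.* In Floer's exact triangle [BD], the map between the instanton homologies of $M_t$ and $M_{t+1}$ has degree zero. The third group is the homology of the nontrivial $SO(3)$-bundle over $M(c;0)$. This bundle is nontrivial on the non-separating sphere, so it has no flat connection, and the third group vanishes.

### 7.2 The knot case

Since $lk(c,K)=0$, the knot $K$ has a Seifert surface disjoint from $c$. Thus the genera of the $K_t$ are bounded by some $g$. Moreover, $c$ is mute in $M=S^3(K;1)$, and $M_t=S^3(K_t;1)$. By Section 7.1, the graded spaces $\widehat{HF}(S^3(K_t;1))$ take finitely many values.

Let $C=CFK^\infty(K_t)$, and set $A_s=C\{i\le0,\ j\le s\}$. The integer surgery formula [OS4] expresses $\widehat{HF}(S^3(K_t;1))$ as the homology of a cone
$$\bigoplus_{|s|\le g+1}A_s/UA_s\longrightarrow\bigoplus_{-g-1<s\le g+1}\widehat{CF}(S^3),$$
whose grading shifts depend only on $s$. Therefore the graded spaces $H_*(A_s/UA_s)$, for $|s|\le g+1$, take finitely many values as $t$ varies. By (F), the corresponding $A_s$ have finitely many homotopy types.

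For $|s|\le g$, consider the exact sequence of complexes
$$0\to UA_s\to UA_{s+1}\oplus A_{s-1}\to A_s\to C\{i=0,\ j=s\}\to0 .$$
The last complex computes $\widehat{HFK}(K_t,s)$. So the dimension of this group in each grading is bounded independently of $t$, and it vanishes above a fixed grading.

Below a fixed grading, the homologies of $UA_s$, $UA_{s+1}$, $A_{s-1}$ and $A_s$ all map isomorphically to $H_*(C)$. Indeed, $C$ is the localization of each of these complexes at $U$, and they have finitely many homotopy types. The exact sequence then shows that $\widehat{HFK}(K_t,s)$ also vanishes below a fixed grading.

Hence the bigraded spaces $\widehat{HFK}(K_t)$ take finitely many values. Finally, $C$ is homotopy equivalent to a complex generated over $\mathbb F[U,U^{-1}]$ by a basis of $\widehat{HFK}(K_t)$. As in (F), there are finitely many possible differentials. ⋄

## 8. Proof of the graphic formulae

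### 8.1 Proof of Proposition 5.2

In [L1, Section 9.1], Lescop constructs a meridian $m$ of $c$ and two disjoint LP-surgeries $A$ and $B$, all inside an arbitrarily thin neighborhood of $F$. They have the following properties.

* Performing both surgeries, or none, changes nothing.
* Performing exactly one of them does not change the manifold, and turns the $0$-framed knot $m$ into $\pm c$.
* Up to sign, their tripods are $\langle[x,y],e\rangle$ and $\langle[x^+,y^+],e^+\rangle$. Here $e$ is a small circle of $F$ that links $m$ once, and $e^+$ is its push-off.

Let $M'=M(m;1/t)$, which is homeomorphic to $M$. The alternate sum over the subsets of $\{A,B\}$, applied to $M'$, is twice the difference between $M$ and $M(c;1/t)$. In $M'$, we have $lk(e,e^+)=-t$. The curves $e$ and $e^+$ link neither $K$ nor any other label, and the other linking numbers are those of $M$. Theorem 5.1, applied to $A$, $B$ and the $r$ given surgeries, yields the formula.

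Next, $1/t$-surgery on $c$ is $(+1)$-surgery on $t$ parallels of $c$, which bound disjoint copies of $F$. By the same argument, an alternate sum over $k$ of these parallels is $2^{-k}$ times an alternate sum over $2k$ LP-surgeries. All its terms have at least $2k$ nodes. Thus the $k$-th finite difference of $t\mapsto Z_{\le n}(M(c;1/t),K)$ vanishes for $k>n$. ⋄

### 8.2 The mute family of a pattern

A graph is *realized* by placing a $Y$-graph at each node, and by making the two leaves that correspond to an edge between nodes into a small Hopf link.

We use [GGP, Lemma 2.1], which is recalled in [L1, Section 10.1]. Assume that a leaf of a $Y$-graph bounds a disk that induces its framing.

* If nothing crosses the disk, the surgery is trivial. We then say that the leaf is *trivial*.
* If one framed curve crosses the disk once, the surgery replaces this curve by its band sum with the boundary of the genus one surface plumbed along the two other leaves.

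When a $Y$-graph of a realization is removed, the Hopf partners of its leaves become trivial. By induction, we obtain:

> **(T)** Let $G$ realize a connected graph. The surgery on any proper sublink of $G$ is trivial. If $G$ has a trivial leaf, then the surgery on $G$ is trivial as well.

Let $\Sigma$ be a Heegaard torus of $S^3$, and let $\Delta$ be a disk of $\Sigma$. Let $F$ be the closure of $\Sigma\setminus\Delta$, and let $c=\partial F$. Choose a symplectic basis $(x,y)$ of $F$ such that $x$ bounds a disk above $\Sigma$ and $y$ bounds a disk below $\Sigma$. Let $F^+$ and $F^{++}$ be two successive push-offs of $F$ upwards. With suitable orientations,
$$lk(x,y^+)=lk(x,y^{++})=lk(x^+,y^{++})=1,\tag{8.1}$$
and all other linking numbers between copies of $x$ or $y$ at different levels vanish.

In the knot case, let $J$ be the core of the upper solid torus. It is an unknot that is split from $c$ and disjoint from $\Delta$. It satisfies $lk(J,x)=1$ and $lk(J,y)=0$. In the closed case, $J$ is empty.

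See $F$ as a disk with two bands, whose cores are $x$ and $y$, and thicken it up to $F^{++}$. Realize the pattern $D$ by a $Y$-link $G'$, outside this thickening, with the following $0$-framed leaves.

* The $\ell$-leaf is $\partial F^{++}$.
* The $u$-leaves are small meridians of the thickened band with core $x$.
* The $v$-leaves are small meridians of the thickened band with core $y$.
* The hairs are realized by small meridians of $J$.

The $u$-leaves and the $v$-leaves are pairwise unlinked, and they do not link $J$.

Let $X_0$ be the object obtained by surgery on $G'$. In the knot case, forget $J$ for a moment. A hair of $D$ then gives a trivial leaf in the complement of $c$. By (T), the ambient manifold is still $S^3$, and $c$ is still an unknot.

*The knot $c$ is mute.* It still bounds $F$. In $S^3(c;0)=S^1\times S^2$, the $\ell$-leaf is trivial. Indeed, it bounds the union of the annulus between $\partial F^{++}$ and $c$ and a meridian disk of the surgery torus. By (T), the surgery on $G'$ does not change the pair $(S^3(c;0),J)$. In this pair, $\Delta$ closes up to a non-separating sphere disjoint from $J$.

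In the closed case, $X_t$ is an integral surgery on a knot of $S^1\times S^2$. It bounds the union of $S^1\times B^3$ and one 2-handle, which is contractible. In the knot case, the attaching circle of this handle is $S^1\times\{pt\}$, since $c$ is an unknot. So the union is $B^4$. The knot is trivial in $S^1\times S^2$ and bounds a disk in $S^1\times B^3$. Thus $X_t$ is slice.

### 8.3 End of the proof of Proposition 5.3

Replace the $\ell$-leaf of $G'$ by a small leaf that is Hopf-linked with a new $Y$-graph, whose two other leaves are $x^{++}$ and $y^{++}$, pushed off each other. By the lemma recalled above, the resulting $Y$-link $G$ defines the same surgery as $G'$.

Apply Proposition 5.2 to the components of $G$. By (T), the proper sublinks of $G$ act trivially. Twisting along $c$ does not change $(S^3,J)$. Hence only the term of the whole link $G$ survives, and the left-hand side is $\pm(Z(X_t)-Z(X_0))$. Since $Z-1$ only involves diagrams with nodes, $z(X_t)-z(X_0)$ has the same leading term.

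In the contraction, the small Hopf links rebuild $D$ and attach it to the $\ell$-leg of
$$\tfrac12\,\langle[x,y],[x^+,y^+]\rangle\ \sqcup\ \langle[x^{++},y^{++}],\ell\rangle .$$
Gluing two legs of the same node gives zero. The $b$ legs of $D$ labelled $v$ must be glued to copies of $y$. The $3-b$ other copies of $y$ cannot become hairs, so they are glued to copies of $x$ according to (8.1). Among the $b$ remaining copies of $x$, $a$ are glued to the $u$-legs of $D$ and $b-a$ become hairs. We therefore rename the remaining copies of $x$ and $y$ as $u$ and $v$.

If $b=1$, the only possibility is to glue $x$ to $y^+$ and $x^+$ to $y^{++}$. This gives $\pm\Phi_1$.

If $b=2$, exactly one of the three pairs of (8.1) is glued. Gluing $x$ to $y^+$ gives $\frac12\Psi$. Gluing $x$ to $y^{++}$ gives
$$\tfrac12\langle[u,[v,[u,v]]],\ell\rangle .$$
Gluing $x^+$ to $y^{++}$ gives the same term, because $\langle[x,y],[x^+,y^+]\rangle$ is symmetric in the two levels. The sum is $\Phi_2$. ⋄

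## 9. Proof that the patterns give all the non-classical diagrams

Let $V$ be the span of the $D\cdot\Phi_b$. We write $\equiv$ for equality modulo $V$. The *body* of a connected diagram is the graph formed by its nodes and the edges between them. By (D3), we only consider diagrams without looped edges and with at most one hair at each node. In the knot case, they have at least two hairs.

**Lemma 9.1.** *A non-classical connected diagram that contains a bubble or a triangle belongs to $V$.*

**Proof.** By (D2), it is enough to treat a diagram $\Gamma$ obtained by inserting a bubble in a connected diagram $\Gamma'$. By (D1), $\Gamma$ vanishes if $\Gamma'$ does. We may thus assume that the above conventions apply to $\Gamma'$, which then has at least two nodes.

Choose a node $p$ of $\Gamma'$ whose removal leaves the body connected, for instance a leaf of a spanning tree. Slide the bubble onto an edge between $p$ and another node. Remove $p$, the bubble, and the hair of $p$ if there is one. What remains is a pattern $D$ of type $(1,1)$ or $(0,1)$, and $\Gamma=\pm2\,D\cdot\Phi_1$. ⋄

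In particular, the term $\Psi$ of $\Phi_2$ can be ignored modulo $V$.

**Lemma 9.2.** *Let $\Gamma$ be obtained by gluing a tree with five legs to a connected graph $D$ that has at least one node. In the knot case, assume that $D$ has a hair, and allow one of the five legs to be a hair instead of being glued. Then $\Gamma\in V$.*

**Proof.** Call one of the five legs $h$, and choose it to be the hair if there is one. The tree reads $\langle h,\xi\rangle$, where $\xi$ is a multilinear Lie polynomial in the four other legs. Keep $D$ fixed, and let $\mathcal J$ be the space of those $\xi$ for which the glued diagram belongs to $V$.

Let $h$ play the role of one of the two $u$-legs of $\Phi_2$. Assign the labels $u,v,v,\ell$ to the four other legs in any way. This makes $D$ a pattern of type $(2,2)$ or $(1,2)$. We have
$$\langle[h,[v,[u,v]]],\ell\rangle+\langle[u,[v,[h,v]]],\ell\rangle=\big\langle h,\ \mathrm{ad}_\ell\,\mathrm{ad}_v^2\,u-\mathrm{ad}_v^2\,\mathrm{ad}_\ell\,u\big\rangle .$$
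Set
$$\alpha=\mathrm{ad}_\ell\,\mathrm{ad}_v^2\,u,\qquad\beta=\mathrm{ad}_v\,\mathrm{ad}_\ell\,\mathrm{ad}_v\,u,\qquad\gamma=\mathrm{ad}_v^2\,\mathrm{ad}_\ell\,u .$$
Then $\mathcal J$ contains the linearization of $\alpha-\gamma$, with its variables in any order. It therefore contains the linearization of every identity deduced from $\alpha=\gamma$ by linear substitutions. We show that these identities kill all brackets of length four.

Exchange $u$ and $\ell$ in $\alpha=\gamma$. Since
$$\mathrm{ad}_u\,\mathrm{ad}_v^2\,\ell=-(\alpha-2\beta+\gamma)\qquad\text{and}\qquad\mathrm{ad}_v^2\,\mathrm{ad}_u\,\ell=-\gamma,$$
we get $\alpha=2\beta$.

Next, set $u=v$ in $\alpha=\gamma$. This gives $\mathrm{ad}_v^3\,\ell=0$, whose partial linearization is $\alpha+\beta+\gamma=0$. Hence $5\beta=0$, and $\alpha=0$.

Now $\alpha=0$ says that $[p,[q,[r,s]]]$ is antisymmetric in $q$ and $r$. It is also antisymmetric in $r$ and $s$. So it is alternating in $q,r,s$, and it vanishes by the Jacobi identity. Thus $\mathcal J$ contains every $\xi$. ⋄

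**Proof of Proposition 5.4.** Let $\Gamma$ be a non-classical connected diagram.

*Step 1. We may assume that the body is 2-connected.* If the body has a bridge, then it has a bridge with an endpoint on a cycle. Apply IHX to this bridge. In the two other terms, the new edge lies on a cycle. Every other edge is a bridge exactly when it was one before, because the three graphs become equal when the modified edge is contracted.

By induction, we may assume that the body has no bridge. Since its valences are at most $3$, it is then 2-connected.

*Step 2. Knot case, when two hairs are close.* Erase the hairs of $\Gamma$, and smooth the nodes that carried them. We get a 2-connected trivalent graph $\overline\Gamma$. Let $s_e$ denote the operation of adding a hair on an edge $e$ of $\overline\Gamma$. Then $\Gamma$ is a monomial in the $s_e$. With suitable signs, IHX reads
$$s_1+s_2+s_3=0$$
at each vertex of $\overline\Gamma$.

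Assume that two hairs lie on the same edge or on adjacent edges of $\overline\Gamma$. Since $2s_1s_2=s_3^2-s_1^2-s_2^2$, we may assume that they lie on the same edge $e$.

If $\Gamma$ has no other hair, it is a wheel with two hairs, with a two-legged subdiagram inserted in its rim. Slide this subdiagram onto a hair by (D1). The rim becomes a bubble, and Lemma 9.1 applies.

Otherwise, $\Gamma$ is a monomial $s_e^2s_fQ$. For the tripod $\langle[v_1,v_2],\ell\rangle$, with its edges numbered in this order, we have
$$\langle[h,[v_1,[h,v_2]]],\ell\rangle+\langle[h,[v_2,[h,v_1]]],\ell\rangle=s_3(s_1-s_2)=s_2^2-s_1^2,$$
where $h$ denotes a hair. The complement of any vertex of $\overline\Gamma$ is connected. The patterns of type $(0,2)$ therefore give
$$s_{e'}^2R\equiv s_{e''}^2R\tag{9.1}$$
for any two adjacent edges $e',e''$ and any nonconstant monomial $R$. Since $\overline\Gamma$ is connected, (9.1) holds for any two edges. Hence $\Gamma\equiv s_f^3Q$.

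At an endpoint of $f$, eliminate $s_3$. The quadratic forms
$$s_1^2-s_2^2\qquad\text{and}\qquad s_3^2-s_1^2=s_2(2s_1+s_2)$$
have no common factor. So their products with $s_1$ and $s_2$ span the four-dimensional space of cubic forms. By (9.1), $s_f^3Q\equiv0$.

*Step 3. The remaining diagrams.* By Lemma 9.1, we may assume that the body has no double edge and no triangle. It then has at least four nodes. By Step 2, we may assume that any two nodes with hairs are at distance at least $3$ in the body.

The vertices of a 2-connected graph can be ordered so that every initial segment and every final segment spans a connected subgraph [LEC]. Take the first three nodes for such an order. They span a path, which has five outgoing legs, and at most one of these legs is a hair. The rest of $\Gamma$ is connected and has a node. In the knot case, it also has a hair. Lemma 9.2 shows that $\Gamma\in V$. ⋄

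## 10. Questions

Our results concern real-valued invariants, and Lemma 9.2 divides by $2$, $3$ and $5$. Does Floer homology determine some finite type invariant with finite coefficients that is not a function of the classical ones?

The objects of Theorem 3.2 are connected sums. Can they be chosen to be hyperbolic?

The Floer equivalence class given by Theorem 3.2 depends on $n$. Is there a single class on which $z'_{\le n}$ has Zariski dense image for every $n$?

Are the Vassiliev invariants determined by Khovanov homology exactly the polynomials in the Taylor coefficients of the Jones polynomial?
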